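\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fB}{\mathfrak B}

\title{Local escape rates from exponential mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a partially hyperbolic $C^2$ diffeomorphism that preserves a smooth measure and has exponential decay of correlations. We prove that the localized escape rate equals the extremal index at every point, and more generally at every compact set that is thin along the strong unstable leaves. The limits of small hole and large time may be taken jointly, with no relation between them. Nothing is assumed about the center direction, and no mixing partition, spectral gap or tower is needed.
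\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cutting a hole $U$ into the phase space of a map with an invariant measure $\mu$ turns it into an open system, in which an orbit is followed until it first enters $U$. Two classical problems concern the measure of the orbits that are still alive at time $t$. In the theory of entry times the hole shrinks and $t$ is of order $1/\mu(U)$. One then expects the law $e^{-\alpha_1t\mu(U)}$, where the extremal index $\alpha_1$ accounts for the clustering of visits. In the theory of escape rates, $t$ tends to infinity before the hole shrinks; see~\cite{DY} for a survey. The second problem is the more delicate one, because a set of orbits far too rare to affect the entry time law can determine the escape rate.

The central statement of the subject is that the two problems have the same answer: the escape rate is asymptotic to $\alpha_1\mu(U)$. It was found by Bunimovich and Yurchenko~\cite{BY} for the doubling map, and Keller and Liverani~\cite{KL,Kel} derived it from the perturbation theory of transfer operators with a spectral gap. Their method covers conformal systems~\cite{FP,PU} and many interval maps~\cite{BDT,DT}. Probabilistic arguments work under decay of correlations against $L^1$~\cite{FFT} or under $\phi$-mixing~\cite{HY}. The closest work to ours is that of Davis, Haydn and Yang~\cite{DHY}, who treat holes shrinking to a null set for polynomially $\phi$-mixing measures and for Young towers with exponential tails.

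All of these results rest on a uniform loss of memory, for the map itself or for an induced map. It is natural to ask whether the ordinary exponential decay of correlations of smooth observables is enough. Bruin, Demers and Todd~\cite[Section 1.1]{BDT} remark that they know of no exponentially mixing counterexample. The question is most pressing for partially hyperbolic systems. Many of them mix exponentially, and entry time laws are known under additional hypotheses~\cite{Dol,DFL}, but a neutral direction stands in the way of all the methods above. See~\cite[Section 8]{KM} for the related problem in homogeneous dynamics.

In this paper we answer the question positively for conservative partially hyperbolic diffeomorphisms. The center may have any dimension and Lyapunov exponents of any sign, and it need not be integrable or bunched. The formula holds at every point and at a large class of null sets.

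The difficulty is that mixing controls two times, while survival involves unboundedly many. Dolgopyat, Kanigowski and Rodriguez Hertz~\cite{DKR} showed that exponential mixing implies the Bernoulli property, by thickening Pesin unstable manifolds. As they point out, the use of the Oseledets theorem leaves them with no rate for higher correlations. Recent quantitative results assume exponential tails for the Pesin sets~\cite{EPT} or a homogeneous structure~\cite{KiM}. We make no such assumption. We follow a disc along an \emph{arbitrary} orbit, and choose a new disc whenever the old one loses its hyperbolicity. Each new choice uses up part of a bounded subadditive quantity, so that a bounded number of choices accounts for most of the time.

The thickening argument is borrowed from~\cite{DKR}. Our tempered times are a variant of the hyperbolic times of~\cite{ABV}, and the stopping rule is modeled on the corona decompositions of harmonic analysis~\cite{Car,DS}. The construction of surviving orbits is in the spirit of Katok's horseshoes~\cite{Kat}.

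\section{Statement of results}\label{s.2}

Let $M$ be a closed connected Riemannian manifold of dimension $d$. Let $f:M\to M$ be a $C^2$ diffeomorphism preserving a probability measure $\mu$ with a smooth positive density.

\begin{definition}
(i) $f$ is \emph{exponentially mixing} if there are $C,\gamma>0$ such that
\begin{equation}\label{e.mix}
\Big|\int\varphi\cdot\psi\circ f^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le Ce^{-\gamma n}\|\varphi\|_{\Lip}\|\psi\|_{\Lip}
\end{equation}
for all $n\ge0$ and all Lipschitz functions $\varphi,\psi$.

(ii) $f$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^u\oplus E^{cs}$ with $d_u=\dim E^u\ge1$, and constants $C,\lambda>0$, such that
$$
\|Df^{-n}|E^u(f^nx)\|\cdot\max\{1,\|Df^n|E^{cs}(x)\|\}\le Ce^{-\lambda n}\qquad(x\in M,\ n\ge0).
$$
\end{definition}

By mollification, the Lipschitz norm in~\eqref{e.mix} can be replaced by any H\"older or $C^r$ norm, at the price of changing $\gamma$. In (ii) the bundle $E^{cs}$ may contain expanding directions.

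We write $B_r(X)$ for the open $r$-neighborhood of a set $X$. For an open set $U$, let $\tau_U(x)=\min\{j\ge1:f^jx\in U\}$, and let $\mu_U$ be the measure $\mu$ conditioned on $U$. The \emph{lower and upper escape rates} $\underline\rho(U)$ and $\overline\rho(U)$ are the lower and upper limits of $t^{-1}|\log\mu(\tau_U>t)|$ as $t\to\infty$.

Given a non-empty compact set $\Lambda$, put $U_r=B_r(\Lambda)$. The \emph{localized escape rate at $\Lambda$} is
$$
\rho(\Lambda)=\lim_{r\to0}\frac{\underline\rho(U_r)}{\mu(U_r)}=\lim_{r\to0}\frac{\overline\rho(U_r)}{\mu(U_r)},
$$
provided that both limits exist and agree. As in~\cite{DHY}, the \emph{extremal index} is
$$
\alpha_1=\lim_{K\to\infty}\lim_{r\to0}\mu_{U_r}(\tau_{U_r}>K).
$$

\subsection{The escape rate at a thin set}
The bundle $E^u$ is tangent to the strong unstable foliation. Let $d^u$ be the distance inside its leaves, and let $W(y,R)$ be the $d^u$-ball of radius $R$ around $y$. We write $\vol$ for the Riemannian volume of any submanifold.

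\begin{definition}
$\Lambda$ is \emph{thin} if there are $C,a,R_0>0$ such that
$$
\vol\big(U_r\cap W(y,R)\big)\le C(r/R)^aR^{d_u}\qquad(y\in M,\ 0<r\le R\le R_0).
$$
\end{definition}

Points are thin. So are sets of Assouad dimension less than $d_u$, and compact submanifolds whose tangent spaces never contain $E^u$.

\begin{main}\label{m.A}
Assume that $f$ is partially hyperbolic and exponentially mixing, and that $\Lambda$ is thin. Then there are $C,c>0$ such that for every $K\ge1$,
$$
\limsup_{r\to0,\ t\to\infty}\left|\frac{|\log\mu(\tau_{U_r}>t)|}{t\,\mu(U_r)}-\mu_{U_r}(\tau_{U_r}>K)\right|\le Ce^{-cK},
$$
where $r$ and $t$ vary independently. In particular, if $\alpha_1$ exists, then
$$
\lim_{r\to0,\ t\to\infty}\frac{|\log\mu(\tau_{U_r}>t)|}{t\,\mu(U_r)}=\alpha_1\qquad\text{and}\qquad\rho(\Lambda)=\alpha_1.
$$
\end{main}

The joint limit contains the entry time law, the localized escape rate, and all the intermediate scalings $t=s\mu(U_r)^{-\alpha}$ studied in~\cite{BDT}.

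\subsection{Points and submanifolds}
For the most common targets the extremal index always exists.

\begin{maincor}\label{m.B}
Assume that $f$ is partially hyperbolic and exponentially mixing, and let $z\in M$. If $z$ is not periodic, then $\rho(\{z\})=1$. If $z$ has minimal period $q$, then
$$
\rho(\{z\})=\frac{\vol\{v\in T_zM:\ |v|<1,\ |Df^{qj}v|\ge1\text{ for all }j\ge1\}}{\vol\{v\in T_zM:\ |v|<1\}}\in(0,1).
$$
\end{maincor}

For a submanifold $\Lambda$, let $\pi$ be the orthogonal projection to its normal bundle. For $y\in\Lambda$, let $\alpha_1(y)$ be the proportion of the unit normal ball at $y$ taken up by the vectors $v$ such that $|\pi Df^jv|\ge1$ for every $j\ge1$ with $f^jy\in\Lambda$.

\begin{maincor}\label{m.C}
Assume that $f$ is partially hyperbolic and exponentially mixing. Let $\Lambda$ be a closed $C^2$ submanifold with $E^u(y)\not\subset T_y\Lambda$ for all $y\in\Lambda$. Then
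$$
\rho(\Lambda)=\alpha_1=\int_\Lambda\alpha_1(y)\,d\mu_\Lambda(y),
$$
where $\mu_\Lambda$ is the volume on $\Lambda$, weighted by the density of $\mu$ and normalized.
\end{maincor}

\subsection{Rare blocks: a general theorem}
The main step of the proof does not use partial hyperbolicity. It says that visits to a rare set, counted once in each block of length $n$, obey large deviation bounds that do not depend on $n$.

\begin{main}\label{m.D}
Assume that $f$ is exponentially mixing. For every large enough $L$ and all $\beta,q\in(0,1)$ there are $\eta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $Z$ is a Borel set with $\mu(B_{e^{-Ln}}(Z))\le\eta$, then for all $K\ge1$,
$$
\mu\big\{x:\ \#\{0\le i<K:\ f^{in}x\in Z\}\ge\beta K\big\}\le q^K.
$$
\end{main}

\begin{remark}
We do not claim that $\underline\rho(U_r)=\overline\rho(U_r)$ for a fixed $r$. Nor do we know whether partial hyperbolicity can be removed from Corollary~\ref{m.B}.
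\end{remark}

\subsection{Organization of the paper}
Section~\ref{s.3} collects standard facts and estimates the short returns. In Section~\ref{s.4} we prove the exponential entry time law on most strong unstable discs. Section~\ref{s.5} describes discs along orbits with some hyperbolicity, and Section~\ref{s.6} uses this to prove Theorem~\ref{m.D}. These two sections do not involve partial hyperbolicity. Theorem~\ref{m.A} is proved in Section~\ref{s.7}. Section~\ref{s.8} contains the proofs of the corollaries and some examples.

\section{Preliminaries}\label{s.3}

The letters $C,c$ denote positive constants that depend only on the system and on $\Lambda$, and may change from line to line. We fix a large constant $b\ge1$; in particular $\|Df^{\pm1}\|\le e^b$.

\subsection{Neighborhoods}
Considering a maximal $s$-separated subset of $X$ gives, for every set $X$ and every $s>0$,
\begin{equation}\label{e.double}
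\mu(B_{2s}(X))\le C\mu(B_s(X)).
\end{equation}

The shell $S=\{y:|d(y,\Lambda)-r|\le s\}$ is porous at all scales $s'\in[8s,r/2]$. Indeed, moving from $y\in S$ a distance $s'$ along a shortest geodesic to $\Lambda$, one reaches the center of a ball of radius $s'/2$ that misses $S$. Hence $\mu(S)\le C(s/r)^c$.

When $\Lambda$ is thin we use the notation
$$
U=U_r,\quad\tau=\tau_U,\quad\eps=\mu(U),\quad\ell=\lceil\log^2r\rceil,\quad\zeta=e^{-\ell^{2/3}},\quad\theta=\mu_U(\tau>\ell).
$$
Then $cr^d\le\eps\le Cr^a$. The symbol $o(\cdot)$ refers to $r\to0$. A quantity is \emph{negligible} if it is $O(r^A)$ for every $A$. By the shell estimate, $\mu(U_{r+2\zeta}\setminus U_{r-2\zeta})$ is negligible.

\subsection{The strong unstable foliation}
We use the following standard properties of partially hyperbolic $C^2$ diffeomorphisms~\cite{HPS,PS,PSW}, with $R_0$ small.
\begin{itemize}
\item On each disc $W(y,R_0)$ the map $f^{-n}$ contracts distances by $Ce^{-\lambda n}$ and has uniformly bounded volume distortion.
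\item The conditional measures of $\mu$ on local leaves have densities whose logarithms are uniformly H\"older.
\item For some $\alpha>0$, the local leaves through nearby points $y,y'$ are graphs at $C^1$ distance at most $Cd(y,y')^\alpha$.
\end{itemize}

For $R\le R_0$, let $\cA_R\varphi(y)$ be the average of $\varphi$ over $W(y,R)$ with respect to the weight $(1-d^u(y,\cdot)/R)\,d\vol$. The second property shows that for $\varphi,\psi\ge0$,
\begin{equation}\label{e.sym}
\int\varphi\,\cA_R\psi\,d\mu=(1+O(R^c))\int\psi\,\cA_R\varphi\,d\mu .
\end{equation}
We take $R_0$ so small that the factor on the right lies in $[1/2,2]$. The third property gives
\begin{equation}\label{e.holder}
\|\cA_R\varphi\|_{C^\alpha}\le CR^{-C}\|\varphi\|_{\Lip}.
\end{equation}
Finally, if $|\varphi|\le1$, then $\cA_R\varphi$ is $C/R$-Lipschitz along the leaves.

\subsection{Short returns}

\begin{lemma}\label{l.short}
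Under the assumptions of Theorem~\ref{m.A} we have, uniformly in $j\ge0$,
$$
|\mu_U(\tau>j)-\theta|\le Ce^{-a\lambda j}+2j\eps+o(1).
$$
\end{lemma}

\begin{proof}
We first show that for all $y\in M$ and $i\ge1$,
\begin{equation}\label{e.short}
\vol\big(W(y,r)\cap f^{-i}U\big)\le C(e^{-a\lambda i}+r^a)r^{d_u}.
\end{equation}
Let $R=\min\{R_0,cre^{\lambda i}\}$, with $c$ so small that $f^{-i}W(z,R)\subset W(f^{-i}z,r)$ for all $z$. If $R<r$, then~\eqref{e.short} is trivial. Otherwise take a maximal $R$-separated subset of $f^iW(y,r)$ for the distance $d^u$. The discs of radius $R$ around its points cover $f^iW(y,r)$. The discs of radius $R/2$ are disjoint, and their preimages lie in $W(y,2r)$. Thinness and bounded distortion now give~\eqref{e.short}.

The function $\cA_r\one_{U\cap f^{-i}U}$ vanishes outside $U_{2r}$. So \eqref{e.sym}, \eqref{e.short} and~\eqref{e.double} yield $\mu(U\cap f^{-i}U)\le C\eps(e^{-a\lambda i}+r^a)$. Summing over $j<i\le\ell$ proves the lemma for $j\le\ell$.

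For $i>\ell$, apply~\eqref{e.mix} to a $1/\zeta$-Lipschitz function between $\one_U$ and $\one_{U_{r+\zeta}}$. All errors are negligible, so $\mu(U\cap f^{-i}U)\le2\eps^2$ for small $r$. This proves the lemma for $j>\ell$.
\end{proof}

\section{Entry times along unstable leaves}\label{s.4}

The next proposition says that the exponential law is unchanged by a weight which is regular along the strong unstable leaves, however irregular it is across them.

\begin{proposition}\label{p.entry}
Under the assumptions of Theorem~\ref{m.A}, fix $T>0$. Let $\psi=\psi_r$ be uniformly bounded measurable functions whose oscillation on the discs $W(y,r)$ tends to zero, uniformly in $y$. Then, uniformly in $0\le n\le T/\eps$,
$$
\int\psi\,\big(\one_{\{\tau>n\}}-e^{-\theta\eps n}\big)\,d\mu=o(1).
$$
\end{proposition}

\begin{proof}
We may assume that $0\le\psi\le1$. Put
$$
U^*=\{y\in U:\ f^{-i}y\notin U\text{ for }1\le i\le\ell\},\qquad\cA=\cA_{\sqrt r},\qquad G=\cA\one_{U^*}.
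$$
By invariance, $\mu(U^*)=\mu(\tau=\ell+1)=\theta\eps$. Thinness and~\eqref{e.sym} give
$$
0\le G\le Cr^{a/2},\qquad\int G\,d\mu=\theta\eps+o(\eps).
$$

\emph{Step 1.} Let $w=\lceil r^{a/4}/\eps\rceil$. We claim that
\begin{equation}\label{e.var}
\Big\|\sum_{i=1}^wG\circ f^i-w\theta\eps\Big\|_{L^2}=o(w\eps).
\end{equation}
The covariance of $G$ and $G\circ f^i$ is at most $Cr^{a/2}\eps$ for every $i$. Replace $\one_U$ by a $1/\zeta$-Lipschitz approximation in the product that defines $\one_{U^*}$. This gives a function $0\le\varphi\le1$ such that $\|\varphi\|_{\Lip}\le e^{C\ell}$ and $\|\varphi-\one_{U^*}\|_{L^1}$ is negligible. By~\eqref{e.sym} and~\eqref{e.holder}, $\|\cA\varphi-G\|_{L^1}$ is negligible and $\|\cA\varphi\|_{C^\alpha}\le e^{C\ell}$. By exponential mixing the covariance is therefore negligible for $i\ge\ell^2$. So the variance of the sum is at most $Cw\ell^2r^{a/2}\eps=o(w^2\eps^2)$, which proves~\eqref{e.var}.

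\emph{Step 2.} Write $S_t=\one_{\{\tau>t\}}$ and $Y_t=\int\psi S_t\,d\mu$. For $\ell\le t\le2T/\eps$,
$$
Y_t-Y_{t+1}=\int H\one_{U^*}\,d\mu,\qquad\text{where }H=(\psi S_{t-\ell})\circ f^{-t-1}.
$$
If $y'\in W(y,\sqrt r)$, then $d^u(f^{-i}y,f^{-i}y')<\zeta<r$ for all $i>\ell$. Hence $H(y')=H(y)+o(1)$, unless $f^{-i}y\in U_{r+\zeta}\setminus U_{r-\zeta}$ for some $0\le i\le t$. The exceptional set has negligible measure. Using~\eqref{e.sym} we get
\begin{equation}\label{e.step}
Y_t-Y_{t+1}=\int(\cA H)\one_{U^*}\,d\mu+o(\eps)=\int\psi\,S_{t-\ell}\,G\circ f^{t+1}\,d\mu+o(\eps).
\end{equation}

\emph{Step 3.} Sum~\eqref{e.step} over $t_0\le t<t_0+w$. For all these $t$ we have $S_{t-\ell}=S_{t_0}$ outside the set $\{t_0-\ell<\tau\le t_0+w\}$, whose measure is at most $(w+\ell)\eps=o(1)$. By~\eqref{e.var} and the Cauchy--Schwarz inequality,
$$
Y_{t_0+w}=(1-w\theta\eps)Y_{t_0}+o(w\eps).
$$
Start from $Y_\ell=\int\psi\,d\mu+o(1)$ and iterate at most $T/(w\eps)$ times. Since $w\eps\to0$ and $|Y_t-Y_{t'}|\le|t-t'|\eps$, the proposition follows.
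\end{proof}

\section{Discs along tempered orbits}\label{s.5}

In this section we assume only~\eqref{e.mix}. Fix
\begin{equation}\label{e.chi}
0<\chi\le\min\Big\{1,\frac{\gamma}{10(d+2)}\Big\},\qquad\delta=\frac\chi{20}.
\end{equation}
The constants $C,c$ do not depend on $\chi$, while $C_\chi$ may.

A \emph{$k$-plane} is a $k$-dimensional subspace $E$ of a tangent space, and $E(R)$ is its ball of radius $R$. We allow $0\le k\le d$. When $k=0$, a disc is a point of volume one. Conditions on linear maps between trivial spaces are void.

\subsection{Shadowing by a disc}
Let $E\subset T_xM$ be a $k$-plane, and put $x_i=f^ix$ and $E_i=Df^iE$. For $i\le i'$, let $A_{i,i'}:E_i\to E_{i'}$ be the restriction of $Df^{i'-i}$. Let $Q_{i,i'}:E_i^\perp\to E_{i'}^\perp$ be the induced map on the quotient spaces. Given an integer $j\ge0$ and a number $s>0$, put
$$
\omega_i=e^{-\chi(j-i)},\qquad\sigma_i=s+\delta(j-i)\qquad(0\le i\le j).
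$$

\begin{definition}
The pair $(x,E)$ is \emph{$(j,s)$-tempered} if for all $0\le i\le i'\le j$,
$$
\|A_{i,i'}^{-1}\|\le e^{-\chi(i'-i)+\sigma_i},\qquad\|Q_{i,i'}\|\le e^{\chi(i'-i)+\sigma_i}.
$$
\end{definition}

We write $\fB_{j,s}(x,\xi)$ for the open ball of radius $\xi$ in the metric
$$
d_{j,s}(x,y)=\max\Big\{d(f^jx,f^jy),\ \max_{0\le i<j}\frac{d(f^ix,f^iy)}{\omega_ie^{\sigma_i}}\Big\}.
$$

\begin{lemma}\label{l.disc}
The following holds for $s\ge s_0(\chi)$. Let $(x,E)$ be $(j,s)$-tempered with $j\ge1$, and let $0<\xi\le e^{-7s}$. Let $D=\exp_x(\graph h)$, where $h:E(3\xi\omega_0e^{\sigma_0})\to E^\perp$ is $C^1$ and
$$
|h(0)|\le\xi\omega_0e^{-2\sigma_0},\qquad\|Dh\|\le e^{-6\sigma_0}.
$$
Then there is a $C^1$ map $g:E_j(\xi)\to E_j^\perp$ with $|g|\le\xi$ such that the set $D[\xi]=f^{-j}\exp_{x_j}(\graph g)$ is contained in $D$, and:
\begin{enumerate}
\item[(a)] $D\cap\fB_{j,s}(x,\xi)\subset D[\xi]\subset\fB_{j,s}(x,4\xi)$;
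\item[(b)] the Jacobian of $f^j|D[\xi]$ is within a factor $2$ of $J=\Jac A_{0,j}$, and $c\xi^k/J\le\vol D[\xi]\le C\xi^k/J$;
\item[(c)] $\|Dg\|\le2\|Dh\|\,\|Q_{0,j}\|\,\omega_0e^{\sigma_0}+\xi e^{4s}$;
\item[(d)] if $h'$ is another such map and $g'$ corresponds to it, then $\|g-g'\|_\infty\le2e^{\chi j+2\sigma_0}\|h-h'\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the exponential chart at $x_l$, with coordinates $z=(u,w)\in E_l\oplus E_l^\perp$. In these charts $f$ has the form
$$
z\mapsto\big(A_{l,l+1}u+R_l(z),\ Q_{l,l+1}w+R'_l(z)\big).
$$
Here $R_l$ and $R_l'$ vanish at $0$, $\|\partial_wR_l\|\le C$, and $\|\partial_uR_l\|+\|DR'_l\|\le C|z|$. A sequence $z=(z_i)_{0\le i\le j}$ is an orbit with $w_0=h(u_0)$ and $u_j=\bar u$ if and only if, for all $i$,
\begin{align}
u_i&=A_{i,j}^{-1}\bar u-\sum_{i\le l<j}A_{i,l+1}^{-1}R_l(z_l),\label{e.u}\\
w_i&=Q_{0,i}h(u_0)+\sum_{0\le l<i}Q_{l+1,i}R'_l(z_l).\label{e.w}
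\end{align}
We solve these equations on the ball of radius $2\xi$ for the norm
$$
\|z\|=\max_i\max\Big\{\frac{|u_i|}{\omega_ie^{\sigma_i}},\ \frac{|w_i|}{\omega_ie^{-\sigma_i}}\Big\}.
$$
On this ball $|z_l|\le3\xi\omega_le^{\sigma_l}$. For $|\bar u|<\xi$, the right-hand side has norm at most $\xi$ at $z=0$. By temperedness, and since $\sigma_i$ decreases with $i$, its Lipschitz constant is at most
$$
C\sum_le^{-\sigma_l}+C\xi\sum_l\omega_le^{4\sigma_l}+\|Dh\|e^{3\sigma_0}\le C_\chi e^{-s}\le\tfrac12 .
$$
The three terms come from $\partial_wR_l$, from $\partial_uR_l$ and $DR_l'$, and from $h$. So there is a unique solution $z(\bar u)$ in the ball. It is $C^1$ in $\bar u$, with $\|\partial_{\bar u}z\|\le2$. Put $g(\bar u)=w_j$. Then $|g|\le2\xi e^{-s}$, and the second inclusion in (a) holds.

Conversely, the orbit of a point of $D\cap\fB_{j,s}(x,\xi)$ satisfies $|u_j|<\xi$ and $|z_i|\le\xi\omega_ie^{\sigma_i}$. Then~\eqref{e.w} gives $|w_i|\le2\xi\omega_ie^{-\sigma_i}$. By uniqueness this orbit is $z(u_j)$. This completes the proof of (a).

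Differentiate~\eqref{e.w} with $i=j$. The first term gives the first term in (c), and the sum contributes at most $C\xi\sum_l\omega_le^{3\sigma_l}\le\xi e^{4s}$. This proves (c). Replacing $h$ by $h'$ changes the right-hand side of~\eqref{e.w} by at most $e^{\chi j+2\sigma_0}\|h-h'\|_\infty$ in norm, which proves (d).

For (b), write the tangent space of the $l$th image of $D$ at $z_l$ as the graph of $\Pi_l:E_l\to E_l^\perp$. As long as $\Pi_l$ is small,
$$
\Pi_{l+1}=Q_{l,l+1}\Pi_lA_{l,l+1}^{-1}+O\big(|z_l|+\|\Pi_l\|^2\big).
$$
We have $\|Q_{l,i}\|\,\|A_{l,i}^{-1}\|\le e^{2\sigma_l}$ and $|z_l|\le3e^{-6\sigma_l}$. If $\|\Pi_l\|\le e^{-3\sigma_l}$ for all $l<i$, it follows that
$$
\|\Pi_i\|\le e^{2\sigma_0}\|Dh\|+C\sum_{l<i}e^{-4\sigma_l}\le C_\chi e^{-4\sigma_i}\le e^{-3\sigma_i}.
$$
By induction this bound holds for all $i\le j$. The Jacobian of the $l$th step is $(1+O(|z_l|+\|\Pi_l\|))\Jac A_{l,l+1}$, and the errors add up to at most $C_\chi e^{-3s}$. This proves (b).
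\end{proof}

\subsection{Equidistribution}
Fix $N\ge1$ and $s\ge s_0(\chi)$, increasing $s_0$ if necessary. Put $\sigma=s+\delta N$. A \emph{flat disc of radius $R$} is a set $W=\exp_o(\graph g)$, where $E\subset T_oM$ is a $k$-plane, $g:E(R)\to E^\perp$ is $C^1$, and
$$
R\le e^{-7\sigma},\qquad|g|\le R,\qquad\|Dg\|\le e^{-7\sigma}.
$$
For $v\in E^\perp$ put $W^v=\exp_o(\graph(g+v))$. We write $\frac12W$ and $\frac14W$ for the parts of $W$ over $E(R/2)$ and $E(R/4)$. Let $\xi>0$ satisfy
\begin{equation}\label{e.xi}
\xi\le e^{-8s},\qquad\xi e^{-\chi N+2\sigma}\le R,
\end{equation}
and put $\xi'=\xi e^{-\chi N-3\sigma}$.

A \emph{guide} for $W$ is a point $y\in\bigcup_{|v|\le\xi'}\frac12W^v$, together with a $k$-plane $E_y\subset T_yM$, such that $(y,E_y)$ is $(N,s)$-tempered and the angle between $E_y$ and $E$, read in the chart at $o$, is at most $e^{-7\sigma}$.

Let $y$ be a guide and let $|v|\le\xi'$. The derivative of the change from the chart at $o$ to the chart at $y$ is within $O(R)$ of a fixed isometry. So, near $y$, the disc $W^v$ is the graph of a map $h^v$ over $E_y$ with
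$$
|h^v(0)|\le C\xi',\qquad\|Dh^v\|\le Ce^{-7\sigma},\qquad\|h^v-h^0\|_\infty\le C|v|.
$$
By~\eqref{e.xi}, Lemma~\ref{l.disc} applies to $h^v$ with each of the radii $\xi$ and $11\xi$. We denote the resulting pieces by $W_y^v[\xi]$ and $W^v_y[11\xi]$.

\begin{lemma}\label{l.equi}
Let $Y$ be a set of guides for $W$, and let $\{y_\nu\}$ be a maximal $10\xi$-separated subset of $Y$ for $d_{N,s}$. Then the pieces $W_\nu=W^0_{y_\nu}[\xi]$ are disjoint, and:
\begin{enumerate}
\item[(a)] for $|v|\le\xi'$,
$$
\vol\Big(W^v\cap\bigcup_{y\in Y}\fB_{N,s}(y,\xi)\Big)\le C\sum_\nu\vol W_\nu;
$$
\item[(b)] for every Borel set $Z$ and every $0<\kappa\le\xi$,
$$
\sum_\nu\vol(W_\nu\cap f^{-N}Z)\le CR^k\Big(\mu(B_\kappa(Z))+e^{-\gamma N}\big(\kappa e^{-\chi N-3\sigma}\big)^{-d-2}\Big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $v$, the pieces $W^v_{y_\nu}[\xi]$ lie in the disjoint balls $\fB_{N,s}(y_\nu,4\xi)$. The set in (a) is covered by the pieces $W^v_{y_\nu}[11\xi]$, and their volumes are comparable to those of the $W_\nu$ by Lemma~\ref{l.disc}(b). This proves (a).

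Let $\kappa'=\kappa e^{-\chi N-3\sigma}$ and $|v|\le\kappa'$. By Lemma~\ref{l.disc}(d), the images of $W_\nu$ and $W^v_{y_\nu}[\xi]$ under $f^N$ are graphs over the same ball, at distance less than $\kappa/2$. By Lemma~\ref{l.disc}(b),
$$
\vol\big(W^v_{y_\nu}[\xi]\cap f^{-N}B_{\kappa/2}(Z)\big)\ge c\vol(W_\nu\cap f^{-N}Z).
$$
Sum over $\nu$ and integrate over $v$. With $S=\bigcup_{|v|\le\kappa'}W^v$, this gives
$$
(\kappa')^{d-k}\sum_\nu\vol(W_\nu\cap f^{-N}Z)\le C\mu\big(S\cap f^{-N}B_{\kappa/2}(Z)\big).
$$
Apply~\eqref{e.mix} to Lipschitz majorants of the two indicator functions. The right-hand side is then at most
$$
C\mu(B_{\kappa'}(S))\,\mu(B_\kappa(Z))+Ce^{-\gamma N}(\kappa')^{-2}.
$$
Since $\kappa'\le R$, we have $\mu(B_{\kappa'}(S))\le CR^k(\kappa')^{d-k}$, and (b) follows.
\end{proof}

\section{Rare blocks: a stopping time argument}\label{s.6}

This section contains the proof of Theorem~\ref{m.D}. We fix $\chi$ as in~\eqref{e.chi}, and constants may now depend on it.

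Fix finitely many smooth charts, each defined on a neighborhood of $[-3,3]^d$, such that the images of $(-1,1)^d$ cover $M$. A \emph{coordinate foliation} is the image in one of these charts of the foliation of $(-3,3)^d$ parallel to a coordinate subspace. There are finitely many of them. We write $E(x)$ for the tangent space to the leaf through $x$.

\subsection{Events at tempered times}

\begin{proposition}\label{p.product}
For every $L_0\ge14$ there are $C_1,L_1,s_*$ with the following property. Let $0\le j_1<\dots<j_{l_0}$ be integers and let $s_1,\dots,s_{l_0}\ge s_*$, with
$$
j_l-j_{l-1}\ge L_1(s_l+s_{l-1})\qquad(l\ge2).
$$
Fix a coordinate foliation and Borel sets $Z_l$. Let $X$ be the set of points $x$ in the image of $(-2,2)^d$ such that, for every $l$, the pair $(x,E(x))$ is $(j_l,s_l)$-tempered and $f^{j_l}x\in Z_l$. Then, with $\xi_l=e^{-L_0s_l}$,
$$
\mu(X)\le\prod_{l=1}^{l_0}C_1\big(\mu(B_{\xi_l}(Z_l))+e^{-s_l}\big).
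$$
\end{proposition}

\begin{proof}
For a leaf $D$, put
$$
X_l=D\cap\bigcup_{x\in X\cap D}\fB_{j_l,s_l}(x,\xi_l).
$$
Then $X\cap D\subset X_{l_0}$ and $X_1\subset f^{-j_1}B_{\xi_1}(Z_1)$. By Fubini's theorem and the invariance of $\mu$, it suffices to prove that for $l\ge2$,
\begin{equation}\label{e.onestep}
\vol X_l\le C\big(\mu(B_{\xi_l}(Z_l))+e^{-s_l}\big)\vol X_{l-1}.
\end{equation}

Write $s=s_l$ and $\xi=\xi_l$, and put
$$
N=\lceil L_2s\rceil,\qquad j'=j_l-N,\qquad\sigma=s+\delta N,\qquad R=e^{-12\sigma}.
$$
By~\eqref{e.chi} we can choose $L_2$, depending on $L_0$, so that
$$
e^{-\gamma N}(\xi e^{-\chi N-3\sigma})^{-d-2}\le e^{-s}.
$$
Then choose $L_1$ so large that $(\chi-\delta)(j'-j_{l-1})\ge L_0s_{l-1}$. Condition~\eqref{e.xi} holds because $L_0\ge14$. From the definition of the metrics we obtain, for every $x$,
\begin{equation}\label{e.nest}
\fB_{j_l,s}(x,\xi)\subset\fB_{j',\sigma}(x,R)\subset\fB_{j_{l-1},s_{l-1}}(x,\xi_{l-1}),
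\end{equation}
and $f^{j'}\fB_{j_l,s}(x,\xi)\subset\fB_{N,s}(f^{j'}x,\xi)$. For $x\in X$ the pair $(x,E(x))$ is $(j',\sigma)$-tempered, and its image under $f^{j'}$ is $(N,s)$-tempered.

Take a maximal $R$-separated subset of $X\cap D$ for $d_{j',\sigma}$, and let $\bar x$ be one of its points. We apply Lemma~\ref{l.disc} at $\bar x$ with parameters $(j',\sigma)$ and radii between $R/8$ and $4R$. This is possible because $D$ has bounded curvature, so that $h(0)=0$ and $\|Dh\|\le CR\omega_0e^{\sigma_0}\le e^{-6\sigma_0}$. By part (c) of that lemma, $W=f^{j'}D[4R]$ is a graph of slope at most $CRe^{4\sigma}\le e^{-7\sigma}$. So $W$ is a flat disc of radius $4R$. Let $J$ be the Jacobian of $f^{j'}|D$ at $\bar x$.

The set
$$
Y=f^{j'}\big(X\cap D\cap\fB_{j',\sigma}(\bar x,R)\big)\subset\tfrac14W,
$$
with the planes $E_y=T_yW$, consists of guides for $W$. The corresponding pieces satisfy $f^NW_\nu\subset B_{4\xi}(Z_l)$. Apply Lemma~\ref{l.equi} with $Z=B_{4\xi}(Z_l)$ and $\kappa=\xi$. Together with~\eqref{e.double}, it gives
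$$
\vol\Big(W\cap\bigcup_{y\in Y}\fB_{N,s}(y,\xi)\Big)\le CR^k\big(\mu(B_\xi(Z_l))+e^{-s}\big).
$$
By~\eqref{e.nest}, the part of $X_l$ contributed by the points $x\in\fB_{j',\sigma}(\bar x,R)$ lies in $D[4R]$. Its volume is therefore at most
$$
C\big(\mu(B_\xi(Z_l))+e^{-s}\big)R^k/J .
$$

On the other hand, the set $D\cap\fB_{j',\sigma}(\bar x,R/2)$ contains $D[R/8]$, so its volume is at least $cR^k/J$. These sets are disjoint for different $\bar x$, and they lie in $X_{l-1}$ by~\eqref{e.nest}. Summing over $\bar x$ proves~\eqref{e.onestep}.
\end{proof}

\subsection{Decomposing an arbitrary orbit}
Fix $x\in M$. For an interval $I=[i,i')$ with integer endpoints put
$$
\Gamma(I)=\max_{0\le k\le d}\Big(\log\big\|{\textstyle\bigwedge^k}Df^{i'-i}(f^ix)\big\|-k\chi|I|\Big).
$$
Given a $k$-plane $E\subset T_xM$, define the \emph{defect} of $I$ by
$$
\Delta(I)=\Gamma(I)-\big(\log\Jac A_{i,i'}-k\chi|I|\big).
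$$
The term in parentheses is additive in $I$. Both $\Gamma$ and $\Delta$ are subadditive, and they take values in $[0,b|I|]$ since $b$ is large. We have
$$
\|A_{i,i'}^{-1}\|\Jac A_{i,i'}\le\big\|{\textstyle\bigwedge^{k-1}}Df^{i'-i}\big\|,\qquad\|Q_{i,i'}\|\Jac A_{i,i'}\le\big\|{\textstyle\bigwedge^{k+1}}Df^{i'-i}\big\|,
$$
with the derivatives taken at $f^ix$. Hence
\begin{equation}\label{e.defect}
\|A_{i,i'}^{-1}\|\le e^{-\chi|I|+\Delta(I)},\qquad\|Q_{i,i'}\|\le e^{\chi|I|+\Delta(I)}.
\end{equation}

Fix $n$. The \emph{dyadic lengths} are $n,2n,4n,\dots$. The \emph{dyadic intervals} are the intervals $[il,(i+1)l)$ with $i\ge0$ an integer and $l$ a dyadic length. Those of length $n$ are called \emph{blocks}.

Let $t$ be a dyadic length. Choose a chart in which $x$ lies in $(-1,1)^d$. The norm of an exterior power is attained, up to a constant factor, on a coordinate subspace. So there is a coordinate foliation in this chart for which the plane $E=E(x)$ satisfies
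\begin{equation}\label{e.top}
\Delta([0,t))\le C.
\end{equation}
We fix one such choice for each pair $(x,t)$.

Call a dyadic interval $I\subset[0,t)$ \emph{defective} if $\Delta(I)>\delta|I|/2$. Let $F_l$ be the union of the defective intervals of length $l$. Fix an integer $H\ge8b/\delta$. Put $O_{2t}=\emptyset$ and, for $l=t,t/2,\dots,n$,
$$
O_l=[0,t)\cap\big((O_{2l}\cup F_l)+[0,Hl]\big).
$$
Then $O_l\supset O_{2l}$, and $O_l$ is a union of dyadic intervals of length $l$. The dyadic intervals of length $l$ contained in $O_l\setminus O_{2l}$ are called \emph{stopped}. The blocks in $[0,t)\setminus O_n$ are called \emph{free}. The stopped intervals and the free blocks form a partition $\cP(x,t)$ of $[0,t)$.

\begin{lemma}\label{l.corona}
{\rm(a)} If $P\in\cP(x,t)$ has left endpoint $j$, then $(x,E)$ is $(j,4b|P|)$-tempered.

{\rm(b)} The stopped intervals have total length at most
$$
C\Big(1+\sum_{P\in\cP(x,t)}\Gamma(P)-\Gamma([0,t))\Big).
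$$
\end{lemma}

\begin{proof}
(a) Let $0\le i<i'\le j$. Let $l$ be the smallest dyadic length with $l\ge\max\{2|P|,(j-i)/H\}$. Since $P\cap O_{2|P|}=\emptyset$, no dyadic interval of length $l$ inside $[i,i')$ is defective: otherwise we would have $j\in O_l\subset O_{2|P|}$. These intervals cover $[i,i')$, except for at most two intervals shorter than $l$. Therefore
$$
\Delta([i,i'))\le\tfrac\delta2(j-i)+2bl\le\delta(j-i)+4b|P|,
$$
and (a) follows from~\eqref{e.defect}.

(b) A defective interval of length $l$ is either contained in $O_{2l}$ or stopped. By downward induction on $l$, it follows that $O_l$ is covered by the sets $I+[0,H(2|I|-l)]$, where $I$ runs over the stopped defective intervals with $|I|\ge l$. So the length of $O_n$ is at most
$$
(2H+1)\sum_{I\text{ stopped, defective}}|I|\le\frac{2(2H+1)}\delta\sum_{P\in\cP(x,t)}\Delta(P).
$$
Since $\Gamma-\Delta$ is additive, (b) follows from~\eqref{e.top}.
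\end{proof}

We now repeat the construction inside each stopped interval. A stopped interval $P$ with left endpoint $j(P)$ is partitioned by the translate of $\cP(f^{j(P)}x,|P|)$, which uses a new plane. Call $[0,t)$ the interval of generation $0$. The intervals of generation $m+1$ are those that are stopped in the partitions of the intervals of generation $m$. Let $\Xi_m$ be the total length of generation $m$. It is non-increasing in $m$.

Let $\Phi_m\in[0,bt]$ be the sum of $\Gamma$ over the intervals of generation $m$ and over all free blocks produced in the first $m$ steps. Each generation has at most $t/n$ intervals. So Lemma~\ref{l.corona}(b) gives $\Xi_{m+1}\le C(\Phi_{m+1}-\Phi_m+t/n)$. Summing over the generations, we obtain for \emph{every} $x\in M$ and $m\ge1$
\begin{equation}\label{e.pack}
\Xi_m\le Ct\Big(\frac1m+\frac1n\Big).
\end{equation}

\subsection{Proof of Theorem~\ref{m.D}}
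Put $V_0=0$ and
$$
V_m(x,t)=\sum_{P\text{ free}}n\,\one_Z(f^{j(P)}x)+\sum_{P\text{ stopped}}V_{m-1}(f^{j(P)}x,|P|),
$$
where $P$ runs over $\cP(x,t)$. Thus $V_m(x,t)$ is the total length of the blocks that begin with a visit to $Z$ and lie outside generation $m$. Write $|Y|_t=\mu(B_{e^{-Lt}}(Y))$.

\begin{lemma}\label{l.induct}
Let $L$ be large enough. For all $m\ge0$ and $\beta,q\in(0,1)$ there are $\eta>0$ and $n_0$ such that, if $n\ge n_0$ and $|Z|_n\le\eta$, then
$$
\big|\{x:V_m(x,t)\ge\beta t\}\big|_t\le q^{t/n}\qquad\text{for all dyadic lengths }t.
$$
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Let $m\ge1$, and let $q_1>0$ be small. For a dyadic length $l$ put $Z^{(l)}=\{V_{m-1}(\cdot,l)\ge\beta l/2\}$, and add $Z$ to this set when $l=n$. By induction we can choose $\eta$ and $n_0$ so that $|Z^{(l)}|_l\le2q_1^{l/n}$ for all $l$. Let $L_1$ and $s_*$ be given by Proposition~\ref{p.product} for $L_0=L/(5b)$. We may also assume that $n_0\ge s_*$ and $e^{-n_0}\le q_1$.

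Suppose that $V_m(x,t)\ge\beta t$. Then the intervals $P\in\cP(x,t)$ with $f^{j(P)}x\in Z^{(|P|)}$ have total length at least $\beta t/2$. Let $L_3=10bL_1+1$. By the Vitali covering lemma, there is a subfamily $\mathcal F$ of these intervals, of total length at least $\beta t/(6L_3)$, whose concentric $L_3$-fold dilates are disjoint.

Let $d(x,x')<e^{-Lt}$ and $P\in\mathcal F$. Since $j(P)+|P|\le t$ and $L\ge b$, the point $f^{j(P)}x'$ lies in
$$
Z_P=B_{e^{-L|P|}}\big(Z^{(|P|)}\big).
$$
Use at $x'$ the coordinate foliation chosen for $x$. For $0\le i\le i'\le t$, the norms $\|A_{i,i'}^{-1}\|$ and $\|Q_{i,i'}\|$ are $e^{Ct}$-Lipschitz functions of the initial point, where $C$ does not depend on $L$. For large $L$ they therefore change by at most $e^{-\chi t}$ from $x$ to $x'$. By Lemma~\ref{l.corona}(a), the pair $(x',E(x'))$ is $(j(P),5b|P|)$-tempered.

So $x'$ belongs to the set $X$ of Proposition~\ref{p.product} formed with the times $j(P)$, the numbers $5b|P|$ and the sets $Z_P$, for $P\in\mathcal F$. The separation condition holds by the choice of $L_3$. By~\eqref{e.double}, there is a constant $C_2$ independent of $q_1$ such that, once $C_2q_1<1$,
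$$
\mu(X)\le\prod_{P\in\mathcal F}(C_2q_1)^{|P|/n}\le(C_2q_1)^{\beta t/(6L_3n)}.
$$
The set $X$ depends only on the foliation and on $\mathcal F$. There are fewer than $2t/n$ dyadic intervals in $[0,t)$, so there are at most $C4^{t/n}$ such sets. The lemma follows if $q_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.D}]
Let $t$ be the dyadic length with $Kn\le t<2Kn$. By~\eqref{e.pack} we can choose $m$, depending only on $\beta$, so that $\Xi_m\le\beta t/4$ for all $x$ and all large $n$. If $f^{in}x\in Z$ for at least $\beta K$ values of $i<K$, then
$$
V_m(x,t)\ge\beta Kn-\Xi_m\ge\beta t/4 .
$$
By Lemma~\ref{l.induct}, the set of such $x$ has measure at most $q^{t/n}\le q^K$.
\end{proof}

\section{The escape rate: a block argument}\label{s.7}

We return to the assumptions of Theorem~\ref{m.A} and the notation of Section~\ref{s.3}. The point of the next proposition is that $C_*$ does not depend on $T$.

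\begin{proposition}\label{p.blocks}
There is a constant $C_*\ge1$ with the following property. Let $T\ge2$, and put $n=\lceil T/\eps\rceil$ and $p=e^{-\theta T}$. If $r$ is small enough, depending on $T$, then
$$
(p/C_*)^K\le\mu(\tau>Kn)\le(C_*p)^K\qquad\text{for all }K\ge1.
$$
\end{proposition}

We will use repeatedly that $p\ge e^{-T}$ and $n\ge cr^{-a}$.

\subsection{The upper bound}
Choose a $1/\zeta$-Lipschitz function $\varphi$ with $\one_{U_{r-2\zeta}}\le\varphi\le\one_{U_{r-\zeta}}$. Put
$$
F=\prod_{i=1}^{n-\ell}(1-\varphi\circ f^i),\qquad\cA=\cA_{\sqrt r},\qquad Z=\{\cA F>2p\}.
$$
Then $\|F-\one_{\{\tau>n\}}\|_{L^1}=o(1)$. For any Borel sets $Y=Y_r$, \eqref{e.sym} and Proposition~\ref{p.entry} give
$$
\int_Y(\cA F-p)\,d\mu=\int(F-p)\,\cA\one_Y\,d\mu+o(1)=o(1).
$$
Hence $\|\cA F-p\|_{L^1}=o(1)$.

By~\eqref{e.holder}, $\|\cA F\|_{C^\alpha}\le e^{3bn}$ for small $r$. Fix $L\ge4b/\alpha$ for which Theorem~\ref{m.D} holds. Then $B_{e^{-Ln}}(Z)\subset\{\cA F>3p/2\}$, and the measure of this set tends to zero. Apply Theorem~\ref{m.D} with $\beta=1/T$ and $q=e^{-T}$. For small $r$ and all $K$, it shows that the points with $f^{in}x\in Z$ for at least $K/T$ values of $i<K$ have measure at most $e^{-TK}\le p^K$.

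Every other point of $\{\tau>Kn\}$ lies in one of the sets
$$
X=\{x:\ \tau(x)>Kn,\ f^{in}x\notin Z\text{ for all }i\in I\},
$$
where $I\subset\{0,\dots,K-1\}$ and $\#I\ge(1-1/T)K$. Fix $I$, and put
$$
X_i=\{x:\ d^u(f^{in}x,f^{in}X)<\sqrt r/4\}\qquad(0\le i\le K).
$$
Let $x\in X_{i+1}$. There is $x'\in X$ with $d^u(f^jx,f^jx')\le Ce^{-\lambda((i+1)n-j)}$ for all $j\le(i+1)n$. It follows that $d^u(f^{in}x,f^{in}X)<\sqrt r/8$, and in particular $X_{i+1}\subset X_i$. Since the orbit of $x'$ avoids $U$, it also follows that $F(f^{in}x)=1$.

Now let $i\in I$ and $Y=f^{in}X_{i+1}$. If $\cA_{\sqrt r/8}\one_Y(y)\ne0$, then there is $y'\in f^{in}X$ with $d^u(y,y')<\sqrt r/4$. In that case $y\in f^{in}X_i$ and
$$
\cA_{\sqrt r/8}\one_Y(y)\le C\cA F(y')\le Cp,
$$
because $\one_Y\le F$ and $y'\notin Z$. Integrating and using~\eqref{e.sym}, we get $\mu(X_{i+1})\le Cp\,\mu(X_i)$. Since $p^{-1/T}\le e$,
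$$
\mu(X)\le\mu(X_K)\le C^Kp^{(1-1/T)K}\le(eCp)^K.
$$
There are at most $2^K$ sets $I$. This proves the upper bound in Proposition~\ref{p.blocks}.

\subsection{The lower bound}
We construct a family of discs, each of which contains many surviving pieces that are mapped onto discs of the family.

Let $k\ge1$ be the number of positive Lyapunov exponents of $\mu$, and let $\lambda_+$ be the smallest of them. Let $E^+\oplus E^-$ be the Oseledets splitting into positive and non-positive exponents. Put $\eta=c_0e^{-2T}$, where $c_0$ is a small constant. Choose $\chi$ as in~\eqref{e.chi} with $\chi\le\min\{\eta/T,\lambda_+/2,\lambda/8\}$. We use Section~\ref{s.5} with
$$
N=n,\qquad s=\delta n,\qquad\sigma=\chi n/10,\qquad R=\xi=e^{-\chi n},
$$
so that~\eqref{e.xi} holds. We also put $\kappa_1=e^{-3\chi n}$ and $\kappa=e^{-4\chi n}$. The constants $C,c$ below do not depend on $T$, $c_0$ or $\chi$.

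\emph{Step 1: a Pesin set.} There are a compact set $\cK$ with $\mu(\cK)>1-\eta$, on which $E^+$ is continuous, and an angle $\vartheta>0$ with the following property. If $n$ is large, $y\in\cK$ and $\angle(E,E^+(y))\le\vartheta$, then $(y,E)$ is $(n,s)$-tempered and
\begin{equation}\label{e.pesin}
\|Q_{0,n}\|\le e^{\chi n/2},\qquad\angle\big(Df^nE,E^+(f^ny)\big)\le\vartheta/4 .
\end{equation}
Indeed, take $\cK$ inside a Pesin set~\cite{BP} with tempering rate $\delta'\ll\delta$. A plane near $E^+(y)$ is a graph over $E^+(y)$, and its iterates approach $E^+$ exponentially fast. For $0\le i\le i'\le n$, the maps $A_{i,i'}$ and $Q_{i,i'}$ are identified with $Df^{i'-i}|E^+$ and $Df^{i'-i}|E^-$ by projections which, together with their inverses, have norm $e^{O(\delta'n)}$. So $\|A_{i,i'}^{-1}\|\le e^{-\lambda_+(i'-i)+O(\delta'n)}$ and $\|Q_{i,i'}\|\le e^{O(\delta'n)}$, as required.

\emph{Step 2: surviving orbits are evenly spread.} Put
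$$
\Sigma=\{y\in\cK\cap f^{-n}\cK:\ f^iy\notin U_{r+\zeta}\text{ for }1\le i\le n\}.
$$
Let $\cM\varphi(z)$ be the average of $\varphi$ with respect to the weight $(1-d(z,\cdot)/\kappa_1)_+\,d\mu$. The operator $\cM$ has norm at most $C$ on $L^1$. Both $\cM$ and its adjoint $\cM^*$ map indicator functions to $C/\kappa_1$-Lipschitz functions bounded by $C$.

Let $n'=\lceil4\chi n/\lambda\rceil$. For any Borel sets $Y$, the functions $(\cM^*\one_Y)\circ f^{-n'}$ are uniformly Lipschitz along the strong unstable leaves. Proposition~\ref{p.entry} therefore gives
$$
\big\|\cM\big(\one_{\{\tau>n-n'\}}\circ f^{n'}\big)-e^{-\theta\eps(n-n')}\big\|_{L^1}=o(1).
$$
The function $\one_{\{\tau>n-n'\}}\circ f^{n'}$ differs from $\one_\Sigma$ on a set of measure at most $2\eta+n'\eps+o(1)$. Moreover $n'\eps\le C\eta$ for small $r$. Hence $\|\cM\one_\Sigma-p\|_{L^1}\le C\eta$. Put $Z=\{\cM\one_\Sigma<p/2\}$. Since $\kappa/\kappa_1\to0$, we obtain
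\begin{equation}\label{e.bad}
\mu(B_\kappa(Z))\le\mu(\cM\one_\Sigma<3p/4)\le C\eta/p\le Cc_0p .
\end{equation}

\emph{Step 3: good discs reproduce.} Call a flat disc $W$ of radius $\xi$ \emph{admissible} if its base point $o$ lies in $\cK$ and its plane $E$ satisfies $\angle(E,E^+(o))\le\vartheta/4$. Call it \emph{good} if, in addition, at most half of the volume of $\frac14W$ lies in $Z$.

Let $W$ be good, and put $Y=\Sigma\cap B_{\kappa_1}(\frac14W)$. Then
$$
cp\,\xi^k\le\int_{\frac14W}\cM\one_\Sigma\,d\vol\le C\kappa_1^{k-d}\mu(Y).
$$
Give each $y\in Y$ the plane $E_y$ parallel to $E$ in the chart at $o$. Since $E^+$ is uniformly continuous on $\cK$, we have $\angle(E_y,E^+(y))\le\vartheta$ for small $r$. Also $Y\subset\bigcup_{|v|\le2\kappa_1}\frac12W^v$, and $2\kappa_1\le\xi'$. So $Y$ is a set of guides. Integrating Lemma~\ref{l.equi}(a) over $|v|\le2\kappa_1$, we find
\begin{equation}\label{e.many}
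\sum_\nu\vol W_\nu\ge c\kappa_1^{k-d}\mu(Y)\ge cp\,\xi^k .
\end{equation}

For $n$ steps, the orbit of a point of $W_\nu$ stays within $4\xi e^s<\zeta$ of the orbit of $y_\nu\in\Sigma$. Hence $\tau>n$ on $W_\nu$. By Lemma~\ref{l.disc}(c) and~\eqref{e.pesin}, the disc $f^nW_\nu$ has slope at most $2e^{-10\sigma}+e^{-8\sigma}\le e^{-7\sigma}$. Its base point is $f^ny_\nu\in\cK$, so it is admissible by~\eqref{e.pesin}.

If $f^nW_\nu$ is not good, then $\vol(W_\nu\cap f^{-n}Z)\ge c\vol W_\nu$. By Lemma~\ref{l.equi}(b), \eqref{e.bad} and~\eqref{e.chi}, the total volume of such pieces is at most
$$
C\xi^k\big(c_0p+e^{-\gamma n+6(d+2)\chi n}\big)=C\xi^k\big(c_0p+o(1)\big).
$$
For small $c_0$ and $r$, this is less than half of the right-hand side of~\eqref{e.many}.

Let $\pi_K$ be the infimum, over all good discs $W$, of $\vol(W\cap\{\tau>Kn\})/\vol W$. By Lemma~\ref{l.disc}(b), we have shown that $\pi_{K+1}\ge cp\,\pi_K$. So $\pi_K\ge(cp)^K$.

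\emph{Step 4: there are many good discs.} Let $o$ run over a maximal $\xi/4$-separated subset of $\cK$. Consider the admissible discs $\exp_o(E(\xi)+v)$, where $E=E^+(o)$ and $v\in E^\perp(\xi/4)$. Their quarters cover $\cK$, and the cylinders they form for different $o$ have bounded overlap. The quarters of those discs which are not good cover a set of measure at most $C\mu(Z)$. For small $c_0$, the good discs therefore cover a set of measure at least $1/2$. By Fubini's theorem, $\mu(\tau>Kn)\ge c\pi_K$. This completes the proof of Proposition~\ref{p.blocks}.\qed

\subsection{Proof of Theorem~\ref{m.A}}
Put $\Psi(r,t)=|\log\mu(\tau>t)|/(\eps t)$. By Lemma~\ref{l.short}, it suffices to show that $\Psi(r,t)-\theta\to0$ as $r\to0$ and $t\to\infty$. Fix a small $\beta>0$, and choose $T\ge2$ with $\log C_*\le\beta T$. We distinguish three ranges of $t$.

Suppose that $\eps t\le\beta$. By invariance, $\mu(\tau=j+1)=\mu(U\cap\{\tau>j\})$, so that
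$$
\mu(\tau\le t)=\eps\sum_{j=0}^{t-1}\mu_U(\tau>j)\le\beta.
$$
Lemma~\ref{l.short} gives $|\Psi-\theta|\le C/t+C\beta+o(1)$.

Suppose that $\beta\le\eps t\le T/\beta$. Then $\Psi-\theta=o(1)$, by Proposition~\ref{p.entry} with $\psi=1$.

Suppose that $\eps t\ge T/\beta$. With $n=\lceil T/\eps\rceil$, we have $Kn\le t<(K+1)n$ for some $K\ge1/(2\beta)$. Proposition~\ref{p.blocks} gives
$$
KT(\theta-\beta)\le|\log\mu(\tau>t)|\le(K+1)T(\theta+\beta).
$$
Hence $|\Psi-\theta|\le C\beta+o(1)$.

In each range the term $o(1)$ is uniform in $t$. Since $\beta$ is arbitrary, the theorem follows.\qed

\section{Examples}\label{s.8}

\subsection{Submanifolds}

\begin{proof}[Proof of Corollary~\ref{m.C}]
Near each point of $\Lambda$ there is a $C^1$ function that vanishes on $\Lambda$ and has non-zero derivative along some vector of $E^u$. This function is $O(r)$ on $U_r$. By compactness, $\vol(U_r\cap W(y,R))\le CrR^{d_u-1}$ for $r\le R\le R_0$. So $\Lambda$ is thin.

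For small $r$, the map $(y,v)\mapsto\exp_y(rv)$ identifies the bundle of unit normal balls with $U_r$. In these coordinates, the density of $\mu_{U_r}$ converges uniformly to that of $d\mu_\Lambda(y)\,dv$, where $dv$ is the normalized volume on the ball.

Fix $j\ge1$. As $r\to0$, the ratio $d(f^j\exp_y(rv),\Lambda)/r$ tends to $|\pi Df^jv|$ if $f^jy\in\Lambda$, and to infinity otherwise. The set $\{v:|\pi Df^jv|=1\}$ has measure zero. By dominated convergence, first as $r\to0$ and then as $K\to\infty$, the extremal index exists and equals $\int\alpha_1(y)\,d\mu_\Lambda$. Now apply Theorem~\ref{m.A}.
\end{proof}

\subsection{The dichotomy at points}

\begin{proof}[Proof of Corollary~\ref{m.B}]
Both formulas are the case $\Lambda=\{z\}$ of Corollary~\ref{m.C}. At a periodic point the value is less than $1$, because short vectors return to the unit ball. To see that it is positive, note that $Df^q(z)$ has an eigenvalue of modulus greater than one. So the orbit of almost every vector in the unit ball makes a last visit to that ball. The set of these last visits cannot have measure zero.
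\end{proof}

\subsection{Geodesic flows}
Let $f$ be the time-one map of the geodesic flow of a closed manifold of negative curvature, with the Liouville measure and the Sasaki metric. It is partially hyperbolic, and it is exponentially mixing by~\cite{Liv}.

Let $\Lambda$ be the unit tangent sphere at a point. Then $U_r$ consists of the unit vectors based in a ball of radius $r$. The bundle $E^u$ is never vertical, and each set $\Lambda\cap f^{-j}\Lambda$ with $j\ge1$ is finite. Corollary~\ref{m.C} gives $\rho(\Lambda)=1$.

On an oriented surface of curvature $-1$, let $z$ have minimal period $q$ under $f$. Then $Df^q(z)=\operatorname{diag}(e^q,1,e^{-q})$ in an orthonormal frame. The function $j\mapsto|Df^{qj}v|^2$ is convex, so only $j=1$ matters in Corollary~\ref{m.B}. Slicing the ball perpendicularly to the flow direction, we get
$$
\rho(\{z\})=1-\frac4\pi\arctan e^{-q}.
$$

\subsection{Other center directions}
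Ergodic automorphisms of tori and of compact nilmanifolds are partially hyperbolic and exponentially mixing~\cite{GS}. So our results apply to them, also when they have eigenvalues of modulus one.

Finally, let $g$ be \emph{any} exponentially mixing $C^2$ diffeomorphism preserving a smooth measure. Let $A$ be a hyperbolic automorphism of $\mathbb T^2$ whose unstable eigenvalue exceeds $\sup\|Dg\|$. Then $A\times g$ is partially hyperbolic and exponentially mixing. Thus Theorem~\ref{m.A} allows in the center every kind of non-uniform behavior that is compatible with exponential mixing.

\end{document}
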